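\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\osc}{\mathrm{osc}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Subharmonics of every large prime period\\ for superquadratic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For time-periodic superquadratic Hamiltonian systems with several degrees of freedom, solutions of prescribed minimal period have been found under convexity, non-degeneracy or weak coupling assumptions. We show that a single homologically non-trivial solution of period one forces every large prime $k$ to be a minimal period, and that the number of solutions of minimal period $k$ grows at least like a power of $k$. The same holds in the presence of a flat minimum of the Hamiltonian, as in the work of Rabinowitz, and for the forced systems of Bahri and Berestycki. In particular, it holds for the system $q''+\nabla W(q)=f(t)$, for every smooth superquadratic potential $W$ on $\R^n$ and every smooth periodic force $f$.
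\end{abstract}

\section*{Introduction}

Let $H$ be a smooth function on $\R\times\R^{2n}$ which is $1$-periodic in time. It is called {\em superquadratic} if it satisfies the Ambrosetti-Rabinowitz condition, that is $z\cdot\nabla H\geq \mu H>0$ for some $\mu>2$ and for $|z|$ large. A {\em subharmonic of order $k$} is a solution of the Hamiltonian system whose least positive integer period is $k$. This note is concerned with the question of which orders occur.

With one degree of freedom the question can be studied by the Poincar\'e-Birkhoff theorem, see for instance \cite{dz92} and \cite{bos12}. This approach extends to weakly coupled systems, see \cite{fu17}.

With several degrees of freedom the problem goes back to Rabinowitz \cite{rab80}. He considered Hamiltonians which are non-negative and $o(|z|^2)$ at the origin, and found infinitely many distinct subharmonics, without determining their orders. Later information on the orders was obtained by assuming that $H$ is convex (Ekeland and Hofer \cite{eh87}, Michalek and Tarantello \cite{mt88}), or by index estimates, which give prescribed orders when the $1$-periodic solutions are non-degenerate (Benci and Fortunato \cite{bf87}, Liu \cite{liu00}). These arguments start from an equilibrium. Forced systems, such as
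\begin{equation}\label{duffing}
q''+\nabla W(q)=f(t),\qquad q\in\R^n,
\end{equation}
have no equilibrium. Bahri and Berestycki \cite{bb84a,bb84b} and Long \cite{lon89,lon90} proved that they have infinitely many solutions of period one. Their theorems apply to the period $k$ as well, but do not distinguish the resulting solutions from the $1$-periodic ones. As far as we know, the existence of subharmonics of (\ref{duffing}) for a general superquadratic $W$ and a general $f$ has remained open for $n\geq 2$.

Here we solve these problems for all large prime orders. We assume that $|\partial_tH|$ is bounded by a multiple of $1+|H|$, and we put no upper bound on the growth of $H$. We prove that for every large prime $k$ there are at least $\delta k^{1-2/\mu}$ geometrically distinct subharmonics of order $k$, with $\delta>0$, in each of three cases: if one $1$-periodic solution has non-zero local Floer homology, if $H$ has a minimum of the kind considered by Rabinowitz, or if the time-dependent part of $H$ is small compared to the Gromov width of the sublevels of $H$. The last case includes (\ref{duffing}). The set of $1$-periodic solutions may be infinite and degenerate. The precise statements are in section \ref{stat}.

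The first case is the superquadratic counterpart of the Hofer-Zehnder conjecture, according to which a fixed point not required by topology should force infinitely many periodic points. Shelukhin \cite{she22} proved a homological version of it on a class of closed manifolds. For asymptotically linear systems on $\R^{2n}$, which we do not consider, see \cite{gur14}, \cite{mas24} and \cite{li25}.

The proof rests on the method which Abbondandolo and Figalli \cite{af07} used for Tonelli Lagrangians and superlinear Hamiltonians on cotangent bundles. One makes the Hamiltonian quadratic at infinity while keeping a lower bound on the action integrand. An orbit of the modified system with bounded action must then visit the unmodified region, and the original flow prevents it from leaving. We apply this method with a modification which depends on the period $k$, and we measure how large the unmodified region has to be. For orbits with action $O(k)$, a ball of radius $O(k^{1/\mu})$ is enough. Such a ball can be displaced with energy $O(k^{2/\mu})$, which is $o(k)$ exactly because $\mu>2$. Consequently, every class in the filtered Floer homology of period $k$ dies after an increase of the action by $O(k^{2/\mu})$. By the Smith inequality, however, this homology is non-zero along an action interval of length proportional to $k$. Placing that interval over a gap of the action spectrum of period one excludes the iterated solutions.

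Playing the Smith inequality against a bound on the lifetime of Floer classes is Shelukhin's idea \cite{she22}. For compactly supported Hamiltonians, such bounds in terms of the displacement energy are due to Usher \cite{ush11}. Our treatment of the forced case translates the growth argument of \cite{bb84a} into equivariant Floer homology.

We do not prove that every large composite integer is an order. Our assumption on $\partial_tH$ replaces the bound on $\nabla H$ used in \cite{rab80}, and we need $H$ to be smooth, because the gaps of the action spectrum come from Sard's theorem.

\section{Basic facts about superquadratic systems}
\label{basic}

We set $\T=\R/\Z$ and write $z=(q,p)$ for the points of $\R^{2n}$. The symplectic form is $\omega=dp\wedge dq$, with primitive $\lambda=\frac12(p\,dq-q\,dp)$. A function $H\in C^\infty(\T\times\R^{2n})$ defines a vector field $X_H$ by $\omega(X_H,\cdot)=-D_zH$, and we study the equation
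\begin{equation}\label{he}
x'(t)=X_H(t,x(t)).
\end{equation}
Two solutions are {\em geometrically distinct} if they do not differ by an integer time shift. We assume:
\begin{description}
\item[(H1)] $H(t,z)\to+\infty$ for $|z|\to\infty$, uniformly in $t$, and there is $\mu>2$ such that $z\cdot\nabla H-\mu H$ is bounded from below;
\item[(H2)] $|\partial_tH|/(1+|H|)$ is bounded.
\end{description}
Up to an additive constant in $H$, (H1) is the Ambrosetti-Rabinowitz condition. Condition (H2) is the two-sided form of the criterion for completeness in \cite{af07}.

The {\em action integrand} of a Hamiltonian $K$ is the function
\[
a_K:=\lambda[X_K]-K=\tfrac12\,z\cdot\nabla K-K,
\]
and the action of an orbit $x:[0,k]\to\R^{2n}$ of $X_K$, closed or not, is
\[
\A_K(x):=\int_0^k\bigl(\lambda[x']-K(t,x)\bigr)\,dt=\int_0^k a_K(t,x(t))\,dt.
\]
The {\em action spectrum} $\Spec(K)$ is the set of the actions of the $1$-periodic orbits. The $k$-periodic orbits of $K$ correspond to the $1$-periodic orbits of
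\[
K^{(k)}(t,z):=kK(kt,z),
\]
and this correspondence preserves the action. If the flow $\phi_t^K$ is complete and $\sigma_K(z)$ is the action of the orbit $[0,1]\ni t\mapsto\phi^K_t(z)$, Cartan's formula gives
\begin{equation}\label{cartan}
(\phi_1^K)^*\lambda-\lambda=d\sigma_K.
\end{equation}

Adding to $H$ a periodic function of time changes neither (\ref{he}) nor the validity of (H1) and (H2). So we may assume that $H\geq1$. Then there are positive constants $b,\gamma,C_0$ such that, with $\alpha:=\mu/2-1>0$,
\begin{equation}\label{const}
a_H\geq\alpha H-b,\qquad |\partial_tH|\leq\gamma H,\qquad |z|\leq C_0H^{1/\mu}\qquad\mbox{on }\T\times\R^{2n}.
\end{equation}
The last inequality is obtained by integrating (H1) along rays.

\section{Statement of the results}
\label{stat}

Set $H_0:=H(0,\cdot)$. For $E$ large, let
\[
\osc(E):=\max\{|H(t,z)-H_0(z)| \mid t\in\T,\ H_0(z)\leq E\},
\]
and let $w(E)$ be the Gromov width of $\{H_0<E\}$, that is the supremum of $\pi r^2$ over the balls of radius $r$ which embed symplectically into this set.

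\begin{thm}\label{main}
Let $H\in C^\infty(\T\times\R^{2n})$ satisfy (H1), (H2), and one of the following conditions.
\begin{enumerate}
\item Some isolated $1$-periodic solution of (\ref{he}) has non-zero local Floer homology with rational coefficients.
\item Some point $z_0$ is a global minimum of $H(t,\cdot)$ for every $t$, and in suitable linear symplectic coordinates $D^2_zH(t,z_0)<2\pi I$ for every $t$.
\item $\displaystyle\liminf_{E\to+\infty}\osc(E)/w(E)=0$.
\end{enumerate}
Then there is $\delta>0$ such that, for every sufficiently large prime $k$, equation (\ref{he}) has at least $\delta k^{1-2/\mu}$ geometrically distinct subharmonics of order $k$. In case (c), it also has a sequence of $1$-periodic solutions with diverging action.
\end{thm}

Condition (b) holds when $H\geq0$ and $H=o(|z|^2)$ at the origin. The Euler characteristic of the local Floer homology is the fixed point index, up to a sign. So (a) holds for an isolated solution of non-zero index, and in particular for a non-degenerate one. Applying the theorem to an iterate $H^{(m)}$ we obtain:

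\begin{cor}\label{cor1}
Let $H$ be smooth and satisfy (H1) and (H2). If (\ref{he}) has a non-degenerate solution of some integer period, then it has subharmonics of arbitrarily large order.
\end{cor}

The next statement concerns the systems of \cite{bb84a}.

\begin{cor}\label{cor2}
Let $H(t,z)=G(z)+f(t)\cdot z$, where $f\in C^\infty(\T,\R^{2n})$ is arbitrary, and $G\in C^\infty(\R^{2n})$ satisfies (H1) and
\[
C^{-1}|z|^{\nu_1}-C\leq G(z)\leq C|z|^{\nu_2}+C,\qquad 2<\nu_1\leq\nu_2<2\nu_1.
\]
Then there is $\eta>0$ such that for every large prime $k$ there are at least $k^\eta$ geometrically distinct subharmonics of order $k$.
\end{cor}

Indeed, $H$ satisfies (H2), and it satisfies (H1) with a slightly smaller exponent. Condition (c) holds because $\osc(E)=O(E^{1/\nu_1})$, while $w(E)$ is at least a positive multiple of $E^{2/\nu_2}$.

The Hamiltonian $\frac12|p|^2+V(t,q)$ of the second order system
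\begin{equation}\label{so}
q''+\nabla V(t,q)=0
\end{equation}
does not satisfy (H1). In section \ref{second} we show that it does after a symplectic change of variables, and we deduce the following:

\begin{thm}\label{main2}
Let $V\in C^\infty(\T\times\R^n)$ satisfy (H1) and (H2), with $q$ in place of $z$. Assume that $\frac12|p|^2+V$ satisfies one of the conditions (a), (b), (c). Then there is $\delta>0$ such that, for every large prime $k$, equation (\ref{so}) has at least $\delta k^{1/2-1/\mu}$ geometrically distinct subharmonics of order $k$.
\end{thm}

\begin{cor}\label{cor3}
Let $W\in C^\infty(\R^n)$ satisfy $q\cdot\nabla W\geq\mu W>0$ for $|q|$ large, with $\mu>2$. Let $f\in C^\infty(\T,\R^n)$ and $\eta<1/2-1/\mu$. Then for every large prime $k$ equation (\ref{duffing}) has at least $k^\eta$ geometrically distinct subharmonics of order $k$.
\end{cor}

In Corollaries \ref{cor2} and \ref{cor3} every period of a solution is a period of $f$. So if $f$ has minimal period $1$, these solutions have minimal period $k$ also as functions of a real variable.

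\section{Quadratic Hamiltonians}
\label{quad}

We call $K\in C^\infty(\T\times\R^{2n})$ {\em admissible} if
\[
K(t,z)=\kappa|z|^2-\beta\qquad\mbox{for $|z|$ large},
\]
where $\beta\in\R$ and $\kappa/\pi$ is a positive irrational number. Then every $K^{(k)}$ is admissible, and $\Spec(K)$ is a compact set of measure zero. Let $\F$ be a field. For $c\notin\Spec(K)$, we denote by $HF^{<c}(K;\F)$ the Floer homology generated by the $1$-periodic orbits with action less than $c$. For $c\in\Spec(K)$ we take the direct limit over smaller levels. We shall use the following standard properties, see \cite{fh94} and \cite{vit99}.

\begin{description}
\item[(F1)] For $c\notin\Spec(K)$, $HF^{<c}(K;\F)$ is the homology with coefficients in $\F$ of a finitely generated free complex over $\Z$. The group $HF^{<c}(K)$ vanishes if $\Spec(K)$ has no element less than $c$. The natural map $HF^{<c}(K)\to HF^{<c'}(K)$, $c\leq c'$, is an isomorphism if $[c,c')$ does not meet $\Spec(K)$.

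\item[(F2)] An inequality $K\leq K'$ induces functorial maps $HF^{<c}(K)\to HF^{<c}(K')$, and $HF^{<c}(K+e)=HF^{<c+e}(K)$ for a constant $e$. In particular, if $|K-K'|\leq e$, the natural map $HF^{<c}(K)\to HF^{<c+2e}(K)$ factors through $HF^{<c+e}(K')$.

\item[(F3)] Let $K=\kappa|z|^2-\beta$ for $|z|\geq r$. Let $K'=K+g(|z|^2)$ be admissible, where $g$ is convex and vanishes on $[0,r^2+1]$. If the new $1$-periodic orbits have action larger than $c$, then $HF^{<c}(K)\cong HF^{<c}(K')$. Indeed, by the maximum principle the two complexes coincide.

\item[(F4)] Let $x$ be an isolated $1$-periodic orbit with non-zero local Floer homology. If $c<\A_K(x)<c'$ lie outside $\Spec(K)$ and are close enough to each other, then one of the groups $HF^{<c}(K)$, $HF^{<c'}(K)$ is non-zero.
\end{description}

We recall the reason for (F4), see \cite{gg10}. The energy of a Floer cylinder which crosses an isolating neighborhood of $x$ is bounded away from zero, uniformly under small perturbations of $K$. When $c'-c$ is below this bound, the local complex of $x$ is a direct summand of the complex with action in $(c,c')$. Then (F4) follows from the long exact sequence.

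The next result is the Smith inequality in filtered Floer homology. It is due to Shelukhin and Zhao \cite{sz21}, who extended work of Seidel \cite{sei15} on the prime $2$.

\begin{thm}\label{smith}
Let $K$ be admissible, let $k$ be a prime, and let $kc\notin\Spec(K^{(k)})$. Then
\[
\dim HF^{<kc}(K^{(k)};\F_k)\geq\dim HF^{<c}(K;\F_k).
\]
\end{thm}

When $K$ is autonomous, there is also the $S^1$-equivariant Floer homology, which we denote by $EF^{<c}(K)$ and take with rational coefficients. Inequalities between autonomous Hamiltonians induce maps as in (F2), and there is an exact Gysin sequence
\begin{equation}\label{gysin}
HF_*^{<c}(K;\Q)\longrightarrow EF_*^{<c}(K)\stackrel{D}{\longrightarrow}EF_{*-2}^{<c}(K),
\end{equation}
natural in $c$ and in $K$. See \cite{vit99}, \cite{bo13} and \cite{gg20}.

Let $Q=\epsilon|z|^2+m$ be admissible, with $\epsilon<\pi$. Its only $1$-periodic orbit is the origin, with action $-m$ and degree $n$. For $c>-m$ we have $HF^{<c}(Q;\Q)=\Q$, and $EF^{<c}(Q)$ has a basis $\xi_0,\xi_1,\dots$ with
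\[
\deg\xi_j=n+2j,\qquad D\xi_0=0,\qquad D\xi_{j+1}=\xi_j.
\]
We compare $Q$ with {\em radial Hamiltonians}. By this we mean admissible Hamiltonians $R=h(|\psi(z)|^2)$, where $\psi$ is a compactly supported Hamiltonian diffeomorphism, $h$ is smooth and convex, $0<h'(0)<\pi$, and $h''>0$ wherever $h'\in\pi\Z$. For an integer $l\geq1$ we set
\[
A_l(h):=\sup_{s\geq0}\,\bigl(\pi ls-h(s)\bigr)\in(-h(0),+\infty].
\]

\begin{lem}\label{radial}
Let $Q\leq R$ be as above, and let $c>-m$.
\begin{enumerate}
\item If $c\leq A_1(h)$, the map $HF^{<c}(Q;\Q)\to HF^{<c}(R;\Q)$ is not zero.
\item If $c\leq A_{l+1}(h)$, the image of $\xi_{nl}$ in $EF^{<c}(R)$ is not zero.
\end{enumerate}
\end{lem}

This follows from the known computation of the Floer homology of a ball. We give the details in the appendix.

\section{Quadratic modifications}
\label{modif}

Throughout this section $H\geq1$ satisfies (\ref{const}). We set
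\[
b_0:=b+1,\qquad \epsilon_0:=\alpha e^{-\gamma}.
\]
The following definition is modeled on those of \cite{af07}.

\begin{defn}\label{def}
Let $E\geq1$. A quadratic $E$-modification of $H$ is a Hamiltonian $K$ such that:
\begin{enumerate}
\item $K=H$ on the set $\{H\leq E\}$;
\item $K$ is admissible and $K\geq1$;
\item $a_K\geq\alpha\min\{H,E\}-b_0$.
\end{enumerate}
\end{defn}

An $E$-modification is also an $E'$-modification for $1\leq E'\leq E$. To build one we use a smoothed maximum. Let $\chi$ be a smooth convex function with $\chi(s)=0$ for $s\leq-1$ and $\chi(s)=s$ for $s\geq1$, and set
\[
M(F,G):=G+\chi(F-G).
\]
This function lies between $\max\{F,G\}$ and $\max\{F,G\}+1$. It equals the maximum where $|F-G|\geq1$, and it is $1$-Lipschitz in $F$. With $s=F-G$ we have
\begin{equation}\label{max}
a_{M(F,G)}=\chi'(s)\,a_F+(1-\chi'(s))\,a_G+s\chi'(s)-\chi(s)\geq\min\{a_F,a_G\}-1,
\end{equation}
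because $0\leq\chi'\leq1$ and $s\chi'(s)-\chi(s)\geq-\chi(0)\geq-1$.

Let $r=C_0E^{1/\mu}$ and $P=\kappa(|z|^2-r^2)$, so that $a_P=\kappa r^2$. Choose $\kappa$, with $\kappa/\pi$ irrational, so large that $\kappa r^2\geq\alpha E$ and $P\geq H+1$ for $r+1\leq|z|\leq r+2$. Define
\[
K:=M(H,P)\quad\mbox{for }|z|\leq r+2,\qquad K:=P\quad\mbox{for }|z|\geq r+1.
\]
For $|z|\leq r$ we have $P\leq0\leq H-1$, hence $K=H$. Together with (\ref{const}) and (\ref{max}), this shows that $K$ is a quadratic $E$-modification of $H$. It satisfies $K\geq\min\{H,E\}$, and it is autonomous if $H$ is.

Here is the a priori estimate. It is important that the orbit is not required to be closed.

\begin{lem}\label{apriori}
Let $K$ be either $H$ or a quadratic $E$-modification of $H$. Let $k\geq1$, and let $x:[0,k]\to\R^{2n}$ be an orbit of $X_K$ with
\[
\A_K(x)<\epsilon_0E-b_0k.
\]
Then $H(t,x(t))<E$ for every $t\in[0,k]$. In particular, $x$ is an orbit of $H$ and of all its $E$-modifications, with the same action.
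\end{lem}

\begin{proof}
Consider the Lipschitz function $u(t):=\min\{H(t,x(t)),E\}$. On the open set where $u<E$ the curve $x$ solves (\ref{he}), so there $u'=\partial_tH(t,x)$. On the complement $u'=0$ almost everywhere. Hence $|u'|\leq\gamma u$ almost everywhere.

If $u(t_0)=E$ for some $t_0$, then $u\geq e^{-\gamma}E$ on an interval of length one which contains $t_0$ and is contained in $[0,k]$. Since $u>0$, property (c) gives
\[
\A_K(x)\geq\int_0^k(\alpha u-b_0)\,dt\geq\epsilon_0E-b_0k,
\]
against the assumption.
\end{proof}

Thus $\Spec(H)$ and $\Spec(K)$ coincide below $\epsilon_0E-b_0$. Since $E$ is arbitrary, $\Spec(H)$ is closed and has measure zero.

\begin{lem}\label{invariance}
Let $c\notin\Spec(H)$. The number
\[
d(c):=\dim HF^{<c}(K;\Q)
\]
is the same for all $E$ with $c<\epsilon_0E-b_0$ and all quadratic $E$-modifications $K$ of $H$. It is locally constant in $c$.
\end{lem}

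\begin{proof}
Let $K_0$ and $K_1$ be two such modifications. By taking the smaller level, we may assume that $E$ is the same for both. If $g$ is as in (F3) and vanishes on a large interval, adding $g(|z|^2)$ increases the action integrand by $sg'(s)-g(s)\geq0$, where $s=|z|^2$. So the result is again an $E$-modification, and by Lemma \ref{apriori} and (F3) the group $HF^{<c}$ does not change. In this way we can reach any larger slope $\kappa$ with any sufficiently large constant $\beta$. We may therefore assume that $K_0-K_1$ has compact support.

Each $K_s=(1-s)K_0+sK_1$, $s\in[0,1]$, is then an $E$-modification. By Lemma \ref{apriori} there is $e>0$ such that $[c,c+2e]$ misses $\Spec(K_s)$ for every $s$. If $|K_s-K_{s'}|\leq e$, properties (F1) and (F2) show that an isomorphism defined on $HF^{<c}(K_s)$ factors through $HF^{<c+e}(K_{s'})\cong HF^{<c}(K_{s'})$. Exchanging $s$ and $s'$, we see that the two dimensions agree. So the dimension does not depend on $s$. The last assertion follows from (F1).
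\end{proof}

The next lemma turns the a priori estimate into a bound on the lifetime of Floer classes.

\begin{lem}\label{vanish}
There is a constant $C_1>0$, depending only on $C_0$ and $n$, with the following property. Let $K$ be a quadratic $E$-modification of $H$, let $k\geq1$ be an integer, and set $L:=C_1E^{2/\mu}$. If $c+L\leq\epsilon_0E-b_0k$, then the natural map
\[
HF^{<c}(K^{(k)};\F)\longrightarrow HF^{<c+L}(K^{(k)};\F)
\]
is zero, for every field $\F$.
\end{lem}

\begin{proof}
Fix a Hamiltonian $F_1$ with compact support in $(0,1)\times\R^{2n}$ whose time-one map displaces the closed unit ball from itself. Let $C_2$ bound $|F_1|$ and $|a_{F_1}|$. Set
\[
r:=C_0E^{1/\mu},\qquad F(t,z):=r^2F_1(t,z/r),\qquad e:=C_2r^2,\qquad C_1:=2C_2C_0^2.
\]
Then $L=2e$, $|F|\leq e$ and $|a_F|\leq e$. The map $\theta:=\phi_1^F$ displaces the closed ball $B$ of radius $r$, which contains $\{H_0\leq E\}$.

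Let $\phi_t$ be the flow of $K^{(k)}$. The isotopy $\phi_t\circ\phi_t^F$, $t\in[0,1]$, is generated by
\[
G(t,z):=K^{(k)}(t,z)+F(t,\phi_t^{-1}(z)).
\]
This Hamiltonian extends periodically to an admissible one, and $|G-K^{(k)}|\leq e$. Moreover,
\begin{equation}\label{sum}
\sigma_G=\sigma_F+\sigma_{K^{(k)}}\circ\theta.
\end{equation}
Indeed, the two sides have the same differential by (\ref{cartan}), and they coincide outside a compact set.

Let $z$ be a fixed point of $\phi_1\circ\theta$, and let $x:[0,k]\to\R^{2n}$ be the orbit of $X_K$ with $x(0)=\theta(z)$. Then $x(k)=z$. The points $z$ and $\theta(z)$ cannot both lie in $B$, so $H>E$ at one end of $x$. By Lemma \ref{apriori}, $\A_K(x)\geq\epsilon_0E-b_0k$. Now (\ref{sum}) yields
\[
\sigma_G(z)\geq\epsilon_0E-b_0k-e\geq c+e.
\]
Hence $HF^{<c+e}(G)=0$ by (F1). By (F2), the map in the statement factors through this group.
\end{proof}

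\section{Proof of Theorem \ref{main}}

We first show that everything depends on finding one level at which $d$ is not zero.

\begin{prop}\label{criterion}
If $d(c_0)\neq0$ for some $c_0\notin\Spec(H)$, then there is $\delta>0$ such that for every large prime $k$ there are at least $\delta k^{1-2/\mu}$ geometrically distinct subharmonics of order $k$.
\end{prop}

\begin{proof}
Choose $\rho>0$ such that $I:=(c_0-\rho,c_0+\rho)$ does not meet $\Spec(H)$, and choose $C_3\geq1$ with $\epsilon_0C_3-b_0\geq c_0+\rho$. Given a prime $k$, let $E:=C_3k$ and let $K$ be a quadratic $E$-modification of $H$. Then $I$ lies below $\epsilon_0E-b_0$, and $kI$ lies below $\epsilon_0E-b_0k$.

By Lemma \ref{invariance}, $HF^{<c}(K;\Q)\neq0$ for every $c\in I$. By (F1) and the universal coefficient theorem, the same is true over $\F_k$. So Theorem \ref{smith} gives
\begin{equation}\label{nonzero}
HF^{<s}(K^{(k)};\F_k)\neq0\qquad\forall s\in kI\setminus\Spec(K^{(k)}).
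\end{equation}
Let $L=C_1(C_3k)^{2/\mu}$. The interval $kI$ contains $\lfloor\rho k/L\rfloor$ disjoint open intervals of length $2L$. In the lower half of each of them pick a point $s\notin\Spec(K^{(k)})$. By (\ref{nonzero}) and Lemma \ref{vanish}, the natural map from the level $s$ to the level $s+L$ is not injective. By (F1), $X_K$ has a $k$-periodic orbit $x$ with action in $[s,s+L)$.

By Lemma \ref{apriori}, $x$ solves (\ref{he}) and $\A_H(x)=\A_K(x)\in kI$. If $x$ were $1$-periodic, $\A_H(x)/k$ would belong to $\Spec(H)\cap I$, which is empty. As $k$ is prime, $x$ has order $k$. The solutions coming from different intervals have different actions, so they are geometrically distinct. Their number is $\lfloor\rho k/L\rfloor$, which is at least a positive multiple of $k^{1-2/\mu}$ for $k$ large.
\end{proof}

We now check the assumption of this proposition in the three cases. All coefficients are rational.

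\paragraph{Case (a).}
Let $x$ be the given solution, and let $K$ be an $E$-modification with $\epsilon_0E-b_0>\A_H(x)+1$. By Lemma \ref{apriori}, $K=H$ near $x$, so $x$ is an isolated orbit of $K$ with the same local Floer homology. By (F4), $d(c)\neq0$ for some $c\notin\Spec(H)$ close to $\A_H(x)$.

\paragraph{Case (b).}
We normalize $H$ so that $H(t,z_0)=1$ for every $t$. Let $K$ be an $E$-modification with $E>1$ and $\epsilon_0E-b_0>0$. Let $\psi$ be a compactly supported Hamiltonian diffeomorphism which near $z_0$ is the affine symplectic chart, centered at $z_0$, given by (b). For some $\tau\in(0,\pi)$ we have $K\leq1+\tau|\psi|^2$ near $z_0$. Hence there is a radial Hamiltonian $R=h(|\psi|^2)\geq K$ with $h(0)=1$.

Since $A_1(h)>-1$, we can pick $c\notin\Spec(H)$ with $-1<c<\min\{A_1(h),0\}$. Pick $m\in(-c,1)$. Since $K\geq1$, we have $Q=\epsilon|z|^2+m\leq K$ for $\epsilon$ small. The non-zero map of Lemma \ref{radial} (a) factors through $HF^{<c}(K)$, so $d(c)\neq0$.

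\paragraph{Case (c).}
We show that $d(c)\neq0$ for arbitrarily large $c$. Assume on the contrary that, for some $c_1>0$, $d(c)=0$ for every $c>c_1$ outside $\Spec(H)$. Below, $E$ is a large element of a diverging sequence along which $\osc(E)/w(E)\to0$. We write $w=w(E)$ and $\ell:=2\,\osc(E)+1$. Since $w\to\infty$ and $w\leq\pi C_0^2E^{2/\mu}$,
\begin{equation}\label{small}
\ell/w\to0,\qquad \ell/E\to0.
\end{equation}

We begin by constructing a modification of $H$ which is close to an autonomous Hamiltonian. The function $H_0$ satisfies (\ref{const}). Let $G$ be its autonomous $E$-modification built in section \ref{modif}, and set $P:=2G-E/2$. Define
\[
K:=M(H,P),\quad K_0:=M(H_0,P)\quad\mbox{on }\{H_0\leq E\},\qquad K:=K_0:=P\quad\mbox{elsewhere}.
\]
On $\{H_0=E\}$ we have $P=3E/2$ and $H\leq E+\ell$. So $K$ and $K_0$ are smooth and admissible, and they are at least $1$. Moreover $K_0$ is autonomous, and
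\begin{equation}\label{close}
|K-K_0|\leq\ell/2,\qquad K_0\leq2E\quad\mbox{on }\{H_0\leq E\}.
\end{equation}
Set $E':=e^{-\gamma}E/4$. On $\{H_0\leq E/4\}$ we have $P\leq0$, hence $K=H$. This set contains $\{H\leq E'\}$, by (\ref{const}). On $\{H_0\geq E/4\}$ we have
\[
a_P=2a_G+E/2\geq\alpha E/2-2b_0+E/2\geq\alpha E'.
\]
By (\ref{max}), $K$ is a quadratic $E'$-modification of $H$.

Set $A:=\epsilon_0E'-b_0$, so that $A/E$ has a positive limit. By our assumption, $HF^{<c}(K)=0$ for $c_1<c\leq A$. By (\ref{close}) and (F2),
\begin{equation}\label{dies}
HF^{<c}(K_0)\to HF^{<c+\ell}(K_0)\quad\mbox{is zero for }c_1<c\leq A-\ell.
\end{equation}

Choose $Q=\epsilon|z|^2\leq K_0$, and denote by $\xi_j(c)$ the image of $\xi_j$ in $EF^{<c}(K_0)$, for $c>0$. Let $c_1<c\leq A-\ell$. If $D\xi_j(c)=0$, then $\xi_j(c)$ comes from $HF^{<c}(K_0)$ by (\ref{gysin}), so $\xi_j(c+\ell)=0$ by (\ref{dies}). Since $D\xi_0=0$ and $D\xi_{j+1}=\xi_j$, induction on $j$ shows that
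\[
\xi_j(A)=0\qquad\mbox{whenever }c_1+1+(j+1)\ell\leq A.
\]
By (\ref{small}), this applies to $j=nl$ with $l:=\lfloor A/(2n\ell)\rfloor$, and $l\geq A/(4n\ell)$.

On the other hand, by the extension after restriction principle \cite{eh89}, there is a compactly supported Hamiltonian diffeomorphism $\psi$ such that $\{\pi|\psi|^2\leq w/2\}$ is contained in $\{H_0<E\}$. By (\ref{close}), there is a radial Hamiltonian $R=h(|\psi|^2)\geq K_0$ with $h(s)=2E+1+s$ for $s\leq w/(2\pi)$. Evaluating at $s=w/(2\pi)$ and using (\ref{small}), we find
\[
A_{l+1}(h)\geq\frac{lw}{2}-2E-1\geq\frac{A}{8n}\cdot\frac{w}{\ell}-2E-1\geq A.
\]
By Lemma \ref{radial} (b), the image of $\xi_{nl}(A)$ in $EF^{<A}(R)$ is not zero. This is a contradiction.

It remains to see that $\Spec(H)$ is unbounded from above in this case. Otherwise there is $c>\sup\Spec(H)$ with $d(c)\neq0$. For $E$ large we have $c+C_1E^{2/\mu}\leq\epsilon_0E-b_0$. Then the map of Lemma \ref{vanish} with $k=1$ is zero, while by (F1) it is an isomorphism between non-zero spaces. This concludes the proof of Theorem \ref{main}.

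\section{Proof of Theorem \ref{main2}}
\label{second}

Let $H=\frac12|p|^2+V(t,q)$, and set
\[
\vartheta:=\frac{2}{\mu+2},\qquad Y:=\vartheta\,q\cdot\partial_q+(1-\vartheta)\,p\cdot\partial_p,\qquad \lambda_Y:=\omega(Y,\cdot).
\]
Then $d\lambda_Y=\omega$. Since $2(1-\vartheta)=\vartheta\mu=2\mu/(\mu+2)$, there is a constant $C$ such that
\begin{equation}\label{weighted}
DH[Y]=(1-\vartheta)|p|^2+\vartheta\,q\cdot\nabla V\geq\frac{2\mu}{\mu+2}\,H-C.
\end{equation}
The convex combinations of $Y$ and of the radial field $z/2$ are complete Liouville vector fields. They point outwards along all spheres centered at the origin, so they form a Liouville homotopy whose skeleton is the origin. By \cite[Proposition 11.8]{ce12}, such a homotopy yields a diffeomorphism $\Psi$ of $\R^{2n}$ such that $\Psi^*\lambda_Y-\lambda$ is exact and vanishes outside a compact set.

Thus $\Psi$ is symplectic, and it maps the field $z/2$ to $Y$ outside a compact set. By (\ref{weighted}), the Hamiltonian $H(t,\Psi(z))$ satisfies (H1) with the exponent
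\[
\mu':=\frac{4\mu}{\mu+2}>2.
\]
Condition (H2) holds for $H$ because it holds for $V$. This condition, as well as (a), (b) and (c), is invariant under symplectic changes of variables. Since $1-2/\mu'=1/2-1/\mu$, Theorem \ref{main2} follows from Theorem \ref{main}.

\paragraph{Proof of Corollary \ref{cor3}.}
The function $W$ grows at least like $|q|^\mu$. So $V:=W(q)-f(t)\cdot q$ satisfies (H2), and it satisfies (H1) with every exponent in $(2,\mu)$. Moreover $\osc(E)=O(E^{1/\mu})$. For $E$ large, $\{H_0<E\}$ contains the set $\{|q|\leq1,\ |p|\leq\sqrt E\}$. This set contains the image of the ball of radius $E^{1/4}$ under the symplectic map $(q,p)\mapsto(E^{-1/4}q,E^{1/4}p)$. Hence $w(E)\geq\pi\sqrt E$, and (c) holds. The conclusion follows from Theorem \ref{main2}, applied with an exponent close to $\mu$.

\appendix
\section{Radial Hamiltonians}

\paragraph{Proof of Lemma \ref{radial}.}
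The $1$-periodic orbits of $R$ are the point $\psi^{-1}(0)$, which is non-degenerate and has action $-h(0)$, and those which fill the spheres
\[
\Sigma_i=\{z\mid h'(|\psi(z)|^2)=\pi i\},\qquad i\geq1.
\]
The orbits in $\Sigma_i$ have action $A_i(h)$, and $\Sigma_i$ is empty when $A_i(h)=+\infty$. The inequality $Q\leq R$ implies $m\leq h(0)$, so $c>-h(0)$. Choose $c_*$ with $-h(0)<c_*<\min\{c,A_1(h)\}$.

Let $R_0=h(0)+\epsilon'|\psi|^2\leq R$ be admissible. Both $R_0$ and $R$ have only the constant orbit below the level $c_*$. It stays non-degenerate, with constant action, along the linear homotopy between them. So $R_0\leq R$ induces isomorphisms at the level $c_*$.

Choose an admissible $Q_0=\epsilon''|z|^2+m''$, with $-c<m''<m$ and with $\epsilon''$ so small that $Q_0\leq Q$ and $Q_0\leq R_0$. Each of $Q_0$, $Q$ and $R_0$ has slope in $(0,\pi)$ and a single orbit, with action less than $c$. So these two inequalities induce isomorphisms at the level $c$. By functoriality, the maps induced by $Q\leq R$ are identified with
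\[
HF^{<c_*}(R)\to HF^{<c}(R),\qquad EF^{<c_*}(R)\to EF^{<c}(R).
\]
If $c\leq A_1(h)$, the first map is an isomorphism by (F1). This proves (a).

The sphere $\Sigma_i$ contributes to the equivariant homology a copy of $H_*(\mathbb{C}P^{n-1};\Q)$, placed in the degrees
\[
n+2n(i-1)+1,\ \ n+2n(i-1)+3,\ \ \dots,\ \ n+2ni-1,
\]
see \cite{vit99} and \cite{gg20}. If $c\leq A_{l+1}(h)$, only the spheres with $i\leq l$ have action in $(c_*,c)$. Hence the equivariant homology of this action interval vanishes in degree $n+2nl+1$. By the long exact sequence, the second map is injective in degree $n+2nl$. This proves (b).

\end{document}
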